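\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CY}{\mathrm{CY}}

\begin{document}
\title[The intersection inequality for spherical twists]{An elementary proof of the intersection inequality for spherical twists}
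\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical twists are the categorical counterparts of Dehn twists. Barbacovi and Kikuta proved that their powers satisfy an inequality modeled on the one for intersection numbers of curves. We prove this inequality in the same generality, using only exact triangles and Serre duality. Formality, twisted complexes, Koszul duality and the classification of modules are all replaced by one vanishing lemma, which holds for degree reasons.

We also give short proofs of the main applications, including the computation of the center of the autoequivalence groups of K3 surfaces.
\end{abstract}
\maketitle

\section{Introduction}
The autoequivalence group $\Aut(\D^b(X))$ of a smooth projective variety $X$ is seldom known explicitly, and much of our information about it comes from spherical twists \cite{ST}. Barbacovi--Kikuta \cite{BK} derived several results on this group from a single inequality, whose proof is the longest part of their paper. Our purpose is to give an elementary proof of that inequality. The next two subsections state it and its applications. The theorems are those of \cite{BK}, and no result of that paper is used to prove them.

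\subsection{Spherical twists and the intersection inequality}
Let $\D$ be the derived category of a proper dg-category over a field $K$, and assume that the subcategory $\D^c$ of compact objects has a Serre functor. The role of the intersection number of two curves is played by
\[
i(M,N):=\sum_{p\in\ZZ}\dim_K\Hom_\D(M,N[p]).
\]
The main theorem bounds this number along the orbit of a spherical twist $T_E$.

\begin{thm}[Theorem \ref{ineq}; {\cite[Theorems 4.3 and 6.11]{BK}}]\label{intro-ineq}
Let $E\in\D^c$ be $d$-spherical with $d\neq0$. If $M,N\in\D$ are such that $i(E,M)$ and $i(E,N)$ are finite, then
\[
i(E,M)\,i(E,N)\le i(T_E^kM,N)+i(M,N)\qquad\text{for all }k\in\ZZ\setminus\{0\}.
\]
\end{thm}

The cone $C$ of the natural map $M\to T_E^kM$, for $k>0$, is an iterated extension of shifts of $E$, and $i(C,E)=2\,i(E,M)$. It is therefore enough to show that every such iterated extension satisfies
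\begin{equation}\label{intro-key}
i(C,E)\,i(E,N)\le 2\,i(C,N).
\end{equation}
We prove \eqref{intro-key} by averaging. Take a shortest filtration of $C$ by shifts of $E$, and remove either its first or its last factor. Up to shift, this gives two shorter objects with connecting maps $P\to E\to Q$. The composite vanishes for degree reasons, and hence $i(C,N)$ is at least the average of $i(P,N)$ and $i(Q,N)$. For $N=E$ it equals the average, unless the removed factor splits off. Induction on the length finishes the proof.

We also recover the following two results on relations among twists. Two objects are called \emph{distinct} if neither is isomorphic to a shift of the other.

\begin{thm}[Theorems \ref{commute} and \ref{free}; {\cite[Theorems 4.6 and 5.2]{BK}}]\label{intro-rel}
Let $E_1,E_2\in\D^c$ be $d$-spherical with $d>1$, and let $k_1,k_2$ be non-zero integers.
\begin{enumerate}
\item If $\Phi\circ T_{E_1}^{k_1}=T_{E_2}^{k_2}\circ\Phi$ in $\Aut(\D^c)$, then $k_1=k_2$ and $\Phi(E_1)$ is a shift of $E_2$.
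\item If $E_1,E_2$ are distinct and $i(E_1,E_2)\ge2$, then $T_{E_1}^{k_1}$ and $T_{E_2}^{k_2}$ generate a free group of rank $2$.
\end{enumerate}
\end{thm}

\subsection{The center for K3 surfaces}
Let $X$ be a complex projective K3 surface. We write $\Aut^\dagger(\D^b(X))$ for the stabilizer of the distinguished component of its space of stability conditions, and $\Aut^\dagger_\CY(\D^b(X))$ for the subgroup which acts trivially on $H^{2,0}(X)$. The automorphisms of $X$ acting trivially on $\NS(X)$ form a finite cyclic group $\Aut_t(X)=\langle f_t\rangle$, whose order we denote by $m_X$.

\begin{thm}[Theorem \ref{center}; {\cite[Theorem 8.1]{BK}}]\label{intro-center}
The center of $\Aut^\dagger(\D^b(X))$ is $\Aut_t(X)\times\ZZ[1]$. The center of $\Aut^\dagger_\CY(\D^b(X))$ is infinite cyclic, generated by $(f_t^*)^{m_X/2}\circ[1]$ if $m_X$ is even and by $[2]$ if $m_X$ is odd.
\end{thm}

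In \cite{BK} this rests on Theorem \ref{intro-rel}(i), and so on the inequality. In our proof, the splitting of one exact triangle takes the place of both.

\subsection{Related works}
For curves on a real surface, Ishida \cite{Ish} used an inequality of this kind to show that two Dehn twists generate a free group; see also \cite[Chapter 3]{FM}. Keating \cite[Proposition 7.4]{Kea} proved the analogue for Floer cohomology. She writes a power of a twist as an explicit twisted complex, classifies the $A_\infty$-modules over the dual numbers, and checks the bound on each pair of indecomposable modules. Barbacovi--Kikuta \cite[Section 6]{BK} follow this plan for dg-categories. They first construct a resolution of $E$ with a strict action of the dual numbers, and they obtain the classification from Koszul duality. Volkov \cite[Lemma 3.3]{Vol} uses Serre duality to treat the case where $M$ and $N$ are themselves spherical and satisfy numerical conditions, which is enough for freeness.

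The closest work is that of Savelyeva \cite{Sav} on central autoequivalences of K3 surfaces. In \cite[Propositions 6.3 and 6.4]{Sav} she treats the inequality for K3 categories, where $d=2$, by observing that the cone $C$ lies in the triangulated subcategory $\langle E\rangle$ generated by $E$ and using an isomorphism $T_E(C)\simeq C[-1]$. The reduction to $\langle E\rangle$ in \S\ref{subsec-proof} should be credited to her. Her argument is very short once this isomorphism is granted. It is not, however, a formal consequence of $T_E(E)\simeq E[-1]$: an automorphism of an algebra fixes the free module, yet may move other perfect modules. The proof of it that we know goes through the classification of the objects of $\langle E\rangle$ (see \cite{Jor,KYZ}), and so again through formality, Koszul duality and the structure of modules over a polynomial ring.

What is new here is the direct proof of \eqref{intro-key} in Lemma \ref{vanishing} and Proposition \ref{key}. It needs neither a description of $\langle E\rangle$ nor the action of $T_E$ on it, makes no use of the enhancement, and is the same for all $d\ne0$. Among the applications, the ping-pong argument is that of \cite{Ish,Kea,Vol,BK}, and the geometric steps in Theorem \ref{intro-center} follow \cite{BK} and \cite[Appendix A]{HuySph}.

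\bigskip
\noindent
{\bf Notation and Convention.}
Categories and functors are linear over a fixed field $K$. Autoequivalences are exact and are considered up to isomorphism. We put $\Hom^p(M,N):=\Hom(M,N[p])$ and write $\Hom^\bullet(M,N)$ for the graded vector space with these components.

\section{Preliminaries on spherical twists}
Until the end of Section \ref{section-proof}, $\D=\D(\A)$ for a proper dg-category $\A$ such that $\D^c$ has a Serre functor $\mathcal S$, and $d$ is a non-zero integer. By properness, $\Hom^\bullet(M,N)$ is finite dimensional for $M,N\in\D^c$. The category $\D^b(X)$ of a smooth projective variety is of the form $\D^c$.

\begin{dfn}
An object $E\in\D^c$ is {\rm $d$-spherical} if $\Hom^\bullet(E,E)\simeq K\oplus K[-d]$ and $\mathcal S(E)\simeq E[d]$.
\end{dfn}

We use only the following standard properties of $E$ and of its twist $T_E$ (see \cite{ST}, \cite[Section 8.1]{HuyFM} and \cite{AL}).
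\begin{itemize}
\item[(S1)] A non-zero morphism $E[a]\to E[b]$ has $b-a\in\{0,d\}$, and it is invertible if $a=b$.
\item[(S2)] For $C\in\D^c$, composition $\Hom^{d-p}(C,E)\times\Hom^p(E,C)\to\Hom^d(E,E)\simeq K$ is a perfect pairing.
\item[(S3)] $T_E$ is an autoequivalence of $\D$ and of $\D^c$ with $T_EE\simeq E[1-d]$, and each $M\in\D$ fits into an exact triangle
\begin{equation}\label{triangle}
\Hom^\bullet(E,M)\otimes_K E\xrightarrow{ev}M\xrightarrow{\eta_M}T_EM.
\end{equation}
\end{itemize}

\begin{lem}\label{split}
If $E$ and $F$ are distinct $d$-spherical objects, then $\id_F$ does not factor through $ev\colon\Hom^\bullet(E,F)\otimes E\to F$. Equivalently, $\eta_F\colon F\to T_EF$ is non-zero.
\end{lem}
\begin{proof}
Otherwise $\id_F$ is a sum of composites $F\xrightarrow{g}E[a]\xrightarrow{f}F$, so one such $fg$ is a non-zero scalar. Then $gf\neq0$, so $gf$ is also a non-zero scalar, and $F\simeq E[a]$.
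\end{proof}

\section{Intersection number}
The number $i(M,N)=\dim_K\Hom^\bullet(M,N)$ is invariant under shifts and subadditive on exact triangles in each variable. More precisely, let $w\colon A\to B$ be a morphism with $i(A,N)$ and $i(B,N)$ finite. The long exact sequence gives
\begin{equation}\label{rank}
i(\Cone(w),N)=i(A,N)+i(B,N)-2\rk w^*,
\end{equation}
where $w^*\colon\Hom^\bullet(B,N)\to\Hom^\bullet(A,N)$. The same formula holds in the second variable. For a $d$-spherical object $E$, (S2) and (S3) give
\begin{equation}\label{sym}
i(E,C)=i(C,E)\quad(C\in\D^c),\qquad i(E,T_E^kM)=i(E,M)\quad(M\in\D,\ k\in\ZZ).
\end{equation}

We now state the main theorem. Its proof is in Section \ref{section-proof}, which can be read at this point.

\begin{thm}\label{ineq}
Let $E\in\D^c$ be $d$-spherical, and let $M,N\in\D$ be such that $i(E,M)$ and $i(E,N)$ are finite. Then, for every integer $k\neq0$,
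\[
i(E,M)\,i(E,N)\le i(T_E^kM,N)+i(M,N).
\]
\end{thm}

\begin{rem}
The standing assumption $d\neq0$, also made in \cite{BK}, is necessary. Over the algebra $K\times K$, let $M,N$ be the two simple modules and $E=M\oplus N$. Then $T_EM\simeq N[1]$ and $T_E^2M\simeq M[2]$, so the inequality for $k=2$ would read $1\le0$.
\end{rem}

The next theorem is deduced from the inequality in \cite{BK}. It also follows from a count of degrees.

\begin{thm}\label{commute}
Let $E_1,E_2\in\D^c$ be $d$-spherical with $d>1$, and let $k_1,k_2$ be non-zero integers. If $\Phi\in\Aut(\D^c)$ satisfies $\Phi\circ T_{E_1}^{k_1}=T_{E_2}^{k_2}\circ\Phi$, then $k_1=k_2$ and $\Phi(E_1)\simeq E_2[l]$ for some $l\in\ZZ$.
\end{thm}

The converse is the standard formula $\Phi\circ T_E\circ\Phi^{-1}=T_{\Phi(E)}$ together with $T_{E[l]}=T_E$; see \cite[Chapter 8]{HuyFM}.

\begin{proof}
Put $E:=E_2$, $F:=\Phi(E_1)$ and $V:=\Hom^\bullet(E,F)$. Evaluating the relation on $E_1$ gives $T_E^{k_2}F\simeq F[k_1(1-d)]\not\simeq F$, so $V\neq0$. As $T_E^{k_2}$ is fully faithful, $V\simeq V[(k_1-k_2)(1-d)]$, and hence $k_1=k_2$. Set $k:=|k_1|$ and $H_j^p:=\Hom^p(F,T_E^jF)$. Since $T_E^kF\simeq F[k(1-d)]$, we have $H_k^p=0$ for all $p\le0$.

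Suppose that $E$ and $F$ are distinct, and let $U:=\Hom^\bullet(F,V\otimes E)$. Applying $T_E^j$ and then $\Hom^\bullet(F,-)$ to the triangle \eqref{triangle} for $F$, we get exact sequences
\[
U^{p-j(d-1)}\to H_j^p\to H_{j+1}^p\to U^{p+1-j(d-1)}\to H_j^{p+1}.
\]
If $U$ vanishes in negative degrees, put $p:=0$; then $H_1^p\ne0$ by Lemma \ref{split}. Otherwise let $p+1<0$ be the lowest degree of $U$; then $H_0^{p+1}=0$, so again $H_1^p\neq0$. In both cases $U$ vanishes in degrees less than $p$, so the maps $H_1^p\to H_2^p\to\cdots$ are injective. This contradicts $H_k^p=0$.
\end{proof}

\section{Free subgroups generated by two spherical twists}
We use the ping-pong lemma in the following form \cite[Lemma 3.15]{FM}. Let $g_1,g_2$ be elements of a group acting on a set, and let $W_1,W_2$ be disjoint non-empty subsets with $g_1^l(W_2)\subset W_1$ and $g_2^l(W_1)\subset W_2$ for all $l\neq0$. Then $g_1,g_2$ generate a free group of rank $2$.

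\begin{thm}\label{free}
If $E_1,E_2\in\D^c$ are distinct $d$-spherical objects with $n:=i(E_1,E_2)\ge2$, then $T_{E_1}^{k_1}$ and $T_{E_2}^{k_2}$ generate a free group of rank $2$ for all non-zero integers $k_1,k_2$.
\end{thm}
\begin{proof}
Let $W_1$ consist of the isomorphism classes of $S\in\D^c$ with $i(E_1,S)<i(E_2,S)$, and define $W_2$ by the opposite strict inequality. For $S\in W_2$ and $l\neq0$, Theorem \ref{ineq} and \eqref{sym} give
\[
i(E_2,T_{E_1}^lS)\ge n\,i(E_1,S)-i(E_2,S)>i(E_1,S)=i(E_1,T_{E_1}^lS).
\]
Thus $T_{E_1}^l(W_2)\subset W_1$. As in \cite{Vol}, the set $W_1$ contains $T_{E_1}E_2$. Indeed, $ev\colon\Hom^\bullet(E_1,E_2)\otimes E_1\to E_2$ induces a map of rank at most $1$ on $\Hom^\bullet(E_2,-)$ by Lemma \ref{split}, so
\[
i(E_2,T_{E_1}E_2)\ge n^2+2-2>n=i(E_1,T_{E_1}E_2).
\]
The same holds with the indices exchanged, and the ping-pong lemma applies.
\end{proof}

\section{Proof of Theorem \ref{ineq}}\label{section-proof}
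Fix a $d$-spherical object $E$.

\subsection{Shortest filtrations}
A \emph{filtration of type $(a_1,\dots,a_n)$} of an object $C$ is a chain
\[
0=C_0\to C_1\to\dots\to C_n=C\quad\text{with}\quad\Cone(C_{j-1}\to C_j)\simeq E[a_j].
\]
Let $\langle E\rangle\subset\D^c$ consist of the objects which have a filtration, and let the \emph{length} $\ell(C)$ be the least possible $n$. The octahedral axiom allows us to merge consecutive steps of a chain, and to refine a step by a filtration of its cone \cite[Lemme 1.3.10]{BBD}. In particular, $C/C_m:=\Cone(C_m\to C)$ has a filtration of type $(a_{m+1},\dots,a_n)$, the subcategory $\langle E\rangle$ is triangulated, and $\ell$ is subadditive on exact triangles.

\begin{lem}\label{vanishing}
Let $P\xrightarrow{v}E\xrightarrow{u}Q$ be morphisms in $\langle E\rangle$ with $\ell(\Cone(v))\ge\ell(P)$ and $\ell(\Cone(u))\ge\ell(Q)$. Then $uv=0$.
\end{lem}
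\begin{proof}
We may assume $u,v\neq0$. Take a shortest filtration of $P$, of type $(a_1,\dots,a_n)$. We can arrange that
\[
d\,a_1\ge d\,a_2\ge\dots\ge d\,a_n.
\]
Indeed, suppose $d\,a_j<d\,a_{j+1}$. Then $a_j-a_{j+1}\neq d-1$, because $d(d-1)\ge0$. By (S1), the connecting morphism $E[a_{j+1}-1]\to E[a_j]$ is zero or invertible. If it were invertible, both factors could be deleted. So it is zero, and the two factors can be exchanged.

Let $m$ be the least index for which the restriction $v_m\colon P_m\to E$ of $v$ is non-zero. Then $v_m$ factors as
\[
P_m\to E[a_m]\xrightarrow{\lambda}E,\qquad\lambda\neq0,
\]
so $a_m\in\{0,-d\}$. If $a_m=0$, then $\lambda$ is invertible and $\Cone(v_m)\simeq P_{m-1}[1]$. The exact triangle $\Cone(v_m)\to\Cone(v)\to(P/P_m)[1]$ then gives $\ell(\Cone(v))\le(m-1)+(n-m)<\ell(P)$, contrary to the hypothesis. Hence $a_m=-d$. Since $v$ vanishes on $P_{m-1}$, it factors through $P':=P/P_{m-1}$, which is filtered by objects $E[a]$ with $d\,a\le-d^2$.

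So far only (S1) has been used, so the same argument applies in the opposite category, whose shift is $[-1]$. It shows that $u$ factors through an object $Q'$ filtered by objects $E[b]$ with $d\,b\ge d^2$. For such $a$ and $b$ we have $d(b-a)\ge2d^2$, so $b-a\notin\{0,d\}$. Therefore $\Hom(P',Q')=0$, and $uv=0$.
\end{proof}

\subsection{Averaging}
\begin{prop}\label{key}
Let $N\in\D$ satisfy $i(E,N)<\infty$. Then, for every $C\in\langle E\rangle$,
\[
i(C,E)\,i(E,N)\le2\,i(C,N).
\]
\end{prop}
\begin{proof}
We use induction on $n=\ell(C)$, the case $n=0$ being trivial. Take a filtration of $C$ of type $(a_1,\dots,a_n)$. Rotating and shifting the exact triangles $E[a_1]\to C\to C/C_1$ and $C_{n-1}\to C\to E[a_n]$, we obtain morphisms
\[
P:=(C/C_1)[-a_1-1]\xrightarrow{\ v\ }E\xrightarrow{\ u\ }C_{n-1}[1-a_n]=:Q
\]
whose cones are both shifts of $C$. The objects $P$ and $Q$ have length less than $n$, so they satisfy the proposition, and $uv=0$ by Lemma \ref{vanishing}.

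If $v=0$ or $u=0$, then $C$ is the direct sum of a shift of $E$ and a shift of $P$ or $Q$. The claim follows, because both of its sides are additive in $C$ and they agree for $C=E$.

Assume now that $u,v\ne0$. Adding the formulas \eqref{rank} for $u$ and for $v$ gives
\begin{equation}\label{average}
2\,i(C,N)=i(P,N)+i(Q,N)+2h(N),
\end{equation}
where $h(N):=i(E,N)-\rk u^*-\rk v^*$. This number is non-negative, since it is the dimension of the middle cohomology of the complex
\[
\Hom^\bullet(Q,N)\xrightarrow{u^*}\Hom^\bullet(E,N)\xrightarrow{v^*}\Hom^\bullet(P,N).
\]
When $N$ is replaced by $E$, the middle term has dimension $2$, while $v^*(\id_E)=v\ne0$ and $u^*\neq0$ by (S2). Thus $h(E)=0$. Using \eqref{average} for $E$, the induction hypothesis, and \eqref{average} for $N$, we get
\begin{align*}
2\,i(C,E)\,i(E,N)&=\bigl(i(P,E)+i(Q,E)\bigr)\,i(E,N)\\
&\le2\bigl(i(P,N)+i(Q,N)\bigr)\le4\,i(C,N).\qedhere
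\end{align*}
\end{proof}

\subsection{Proof}\label{subsec-proof}
\begin{proof}[Proof of Theorem \ref{ineq}]
By \eqref{sym}, the statements for $(M,k)$ and $(T_E^kM,-k)$ are the same, so we may assume $k>0$. Let $C$ be the cone of the composite
\[
M\xrightarrow{\eta}T_EM\xrightarrow{\eta}\cdots\xrightarrow{\eta}T_E^kM.
\]
The cone of each arrow is a finite direct sum of shifts of $E$, so $C\in\langle E\rangle$. Every morphism $E[p]\to M$ factors through $ev$, so the first arrow, and hence the composite, induces zero on $\Hom^\bullet(E,-)$. It follows that
\[
i(C,E)=i(E,C)=i(E,M)+i(E,T_E^kM)=2\,i(E,M).
\]
Proposition \ref{key} and subadditivity now give
\[
i(E,M)\,i(E,N)\le i(C,N)\le i(T_E^kM,N)+i(M,N).\qedhere
\]
\end{proof}

\section{Preliminaries on K3 surfaces}
Let $X$ be a complex projective K3 surface, so that $\cO_X$ is $2$-spherical and ${\rm Pic}(X)=\NS(X)$. Autoequivalences of $\D^b(X)$ act on the Mukai lattice $H^*(X,\ZZ)$ by Hodge isometries. They preserve the algebraic part $\NN(X)=H^0\oplus\NS(X)\oplus H^4$ and the transcendental lattice $T(X)$, whose sum has finite index.

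Let $\Stab^\dagger(X)$ be the connected component of the space of numerical stability conditions which contains the geometric ones. We abbreviate its stabilizer $\Aut^\dagger(\D^b(X))$ to $G$, and the subgroup $\Aut^\dagger_\CY(\D^b(X))$ acting trivially on $H^{2,0}(X)$ to $G_\CY$. We need the following known facts.
\begin{itemize}
\item[(K1)] A Hodge isometry of $T(X)$ which is trivial on $H^{2,0}(X)$ is the identity. The group $\Aut_t(X)$ is finite cyclic and acts faithfully on $H^{2,0}(X)$ \cite[Chapters 3 and 15]{HuyK3}.
\item[(K2)] An autoequivalence which sends every skyscraper sheaf $\cO_x$ to some $\cO_y$ has the form $f^*(-)\otimes\cL$ for an automorphism $f$ and a line bundle $\cL$ \cite[Corollary 5.23]{HuyFM}.
\item[(K3)] The group $G$ contains the shifts, the pullbacks by automorphisms, the functors $-\otimes\cL$, and $T_{\cO_X}$ \cite[proof of Proposition 7.9]{Har}.
\item[(K4)] The central charge defines a $G$-equivariant map $\pi\colon\Stab^\dagger(X)\to\NN(X)\otimes\CC$ which is a covering of its image. The subgroup of $G$ acting trivially on $H^*(X,\ZZ)$ acts freely on $\Stab^\dagger(X)$ \cite[Theorem 1.1]{Bri}.
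\item[(K5)] For an ample class $\omega$ with $\omega^2>2$, there is a point $\sigma_\omega\in\Stab^\dagger(X)$ with $\pi(\sigma_\omega)=\exp(\sqrt{-1}\,\omega)$ whose heart is the tilt of ${\rm Coh}(X)$ at $\mu_\omega$-slope $0$ \cite[Sections 6, 7 and 11]{Bri}.
\end{itemize}
The functors $-\otimes\cL$ and $T_{\cO_X}$ act trivially on $H^{2,0}(X)$, so they lie in $G_\CY$.

\section{The center for K3 surfaces}
We write $Z(G)$ for the center of $G$ and $C_G(G_\CY)$ for the centralizer of $G_\CY$.

\begin{thm}\label{center}
Let $f_t$ be a generator of $\Aut_t(X)$ and $m_X$ its order.
\begin{enumerate}
\item $Z(G)=C_G(G_\CY)=\Aut_t(X)\times\ZZ[1]\simeq(\ZZ/m_X)\times\ZZ$.
\item $Z(G_\CY)$ is infinite cyclic. It is generated by $(f_t^*)^{m_X/2}\circ[1]$ if $m_X$ is even, and by $[2]$ if $m_X$ is odd.
\end{enumerate}
\end{thm}
\begin{proof}
(i) It suffices to prove $C_G(G_\CY)\subset\Aut_t(X)\times\ZZ[1]\subset Z(G)$.

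Let $\Phi\in C_G(G_\CY)$ and $F:=\Phi(\cO_X)$. Then $T_{\cO_X}F\simeq\Phi(T_{\cO_X}\cO_X)\simeq F[-1]$. Since $\Hom(F,F[-1])=0$, Lemma \ref{split} shows that $F$ is a shift of $\cO_X$. After composing $\Phi$ with a shift, we have $\Phi(\cO_X)\simeq\cO_X$. As $\Phi$ commutes with each $-\otimes\cL$, it then fixes every line bundle $\cL$. Hence $\Hom^\bullet(\cL,\Phi(\cO_x))$ is one-dimensional and concentrated in degree $0$, for all $\cL$ and all $x\in X$. Taking for $\cL$ very negative powers of an ample line bundle, we see by Serre vanishing that $\Phi(\cO_x)$ is a sheaf with Hilbert polynomial $1$, that is, some $\cO_y$. By (K2), $\Phi=f^*$ for an automorphism $f$. It fixes all line bundles, so $f\in\Aut_t(X)$.

Shifts are central, so it remains to consider $f\in\Aut_t(X)$. The functor $f^*$ acts trivially on $\NN(X)$, and thus as a deck transformation of $\pi$. It preserves $\mu_\omega$-slopes, so it fixes $\sigma_\omega$ and therefore all of $\Stab^\dagger(X)$. Consequently, for any $\Psi\in G$, the commutator $\Psi f^*\Psi^{-1}(f^*)^{-1}$ acts trivially on $\Stab^\dagger(X)$ and on $\NN(X)$. Being a commutator, it also acts trivially on the line $H^{2,0}(X)$, and hence on $H^*(X,\ZZ)$ by (K1). By (K4) it is the identity.

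(ii) By (i), $Z(G_\CY)=(\Aut_t(X)\times\ZZ[1])\cap G_\CY$. The element $(f_t^*)^l\circ[n]$ acts on $H^{2,0}(X)$ by $(-1)^n\zeta^l$, where $\zeta$ is a primitive $m_X$-th root of unity by (K1). This scalar is $1$ exactly when either $n$ is even and $l\equiv0$, or $n$ is odd, $m_X$ is even and $l\equiv m_X/2$, modulo $m_X$. These elements form the stated cyclic group.
\end{proof}

\end{document}
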